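# Exact critical anisotropy and mobility edge in the cut-off-free theory of 3D Anderson localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cut-off-free self-consistent theory of localization predicts that interference reduces transport anisotropy. At the mobility edge it has so far been treated with an ansatz for the current vertex. We solve it there without the ansatz. For uniaxial disorder with a white-noise component, and under a nondegeneracy condition, we prove that the diffusion tensor becomes exactly isotropic, whatever the anisotropies of the Boltzmann tensor and of the effective medium. The residual anisotropy vanishes as $D^{1/3}$. For pure white noise the mobility edge lies at $k_e\ell=\sqrt3/2$ and the critical exponent is $3/2$ instead of $1$. A weak anisotropic component generically changes the exponent to $3$. Without white noise, the transport equation is singular at infinitely many values of $D$ accumulating at zero.

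## I. Introduction

Interference can halt the diffusion of a wave in a random medium [1]. In three dimensions this happens at a mobility edge, whose standard microscopic description is the self-consistent theory of Vollhardt and Wölfle [2]. That theory, supplied with an ultraviolet cut-off, is still used to interpret cold-atom measurements of the transition [3].

For anisotropic media, Wölfle and Bhatt found that the coherent and Boltzmann diffusion tensors are proportional [4]. Piraud, Sanchez-Palencia and van Tiggelen [5] reached a different conclusion by extending the cut-off-free equations of Yedjour and van Tiggelen [6]. They found a reduced anisotropy and estimated that its critical value is that of the effective medium. A reduction was later observed with ultrasound [7], and the mobility edge in anisotropic speckle has been computed numerically [8].

The critical results of Ref. [5] rest on freezing the momentum dependence of the current vertex, because the iteration of the full equations fails near the edge. Van Tiggelen and Skipetrov later met a large-momentum singularity in the theory for point scatterers [9]. They set it aside, but speculated that a proper solution might have a critical exponent different from one.

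In this paper we determine the critical behavior of the full equations of Ref. [5]. In real space they form a fourth-order Coulomb problem, with a boundary layer of width proportional to $D^{1/3}$ that the ansatz cannot represent. The layer forces the critical anisotropy to equal one. The effective medium fixes the position of the edge and the rate at which isotropy is reached. All theorems below concern these transport equations, which are themselves an approximation to the Schrödinger dynamics.

## II. Quantum transport

### A. Formalism

We set $\hbar=m=1$ and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The averaged Green function is $G=(E-k^2/2-\Sigma)^{-1}$. Let $\gamma=-\mathrm{Im}\,\Sigma$, $A=\gamma|G|^2$ and $\pi N=\int_{\mathbf k}A$. For each axis $v\in\{x,y,z\}$, the current vertex and the diffusion coefficient obey [5,6]

$$j_v(\mathbf k)=j_{0,v}(\mathbf k)+|G(\mathbf k)|^2\int_{\mathbf k'}\big[\tilde C(\mathbf k-\mathbf k')+U^{\rm MC}_{\mathbf k\mathbf k'}\big]j_v(\mathbf k'),\qquad D_v=\frac1{\pi N}\int_{\mathbf k}k_vj_v. \tag{1}$$

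Here $\tilde C$ is the power spectrum of the disorder, and

$$\mathbf j_0=(\mathbf k+\nabla\,\mathrm{Re}\,\Sigma)A^2+\mathrm{Re}\,G\;\mathrm{Im}\,G\;\nabla\,\mathrm{Im}\,\Sigma .$$

Reference [5] prints the last term with a coefficient $-1/2$, while expanding the preceding formula of its Appendix A gives $1$. The proofs hold for both choices. We seek $j_v$ with the reflection parities of $k_v$ and with $(1+k^2)j_v\in L^2$.

### B. Interference term

The maximally crossed diagrams contribute

$$U^{\rm MC}_{\mathbf k\mathbf k'}=\frac2{\pi N}\,\frac{\gamma\big((\mathbf k-\mathbf k')/2\big)^2}{(\mathbf k+\mathbf k')\cdot\mathbf D\,(\mathbf k+\mathbf k')}. \tag{2}$$

We separate the size and the shape of the diffusion tensor:

$$\mathbf D=d\,M,\qquad M=\mathrm{diag}(a^{-1/3},a^{-1/3},a^{2/3}),\qquad a=D_z/D_\perp .$$

We also write $|\mathbf r|_M=(\mathbf r\cdot M^{-1}\mathbf r)^{1/2}$ and $\hat r_v=r_v/r$.

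### C. Disorder correlation function

We take $\tilde C=u+\tilde C_1$. The constant $u$ is a white-noise component, positive except in Sec. III E. The function $\tilde C_1\ge0$ is any even Schwartz function invariant under rotations about $z$. The main example is the correlator of Ref. [5],

$$C_1(\mathbf r)=V_R^2\exp\{-(x^2+y^2+z^2/\xi^2)/\sigma^2\}. \tag{3}$$

After the usual shift of the energy origin, the self-consistent Born approximation (SCBA) reads

$$\Sigma=\Sigma_\infty+\tilde C_1*G,\qquad\Sigma_\infty=u\int_{\mathbf k}(G+2/k^2).$$

We work inside the band. By this we mean an energy interval on which the SCBA has a bounded solution with $\gamma>0$, smooth in $E$ and with the symmetry of the disorder. Then

$$\gamma=\gamma_\infty+\tilde C_1*A,\qquad\gamma_\infty=\pi Nu>0. \tag{4}$$

Inserting $G=-2/k^2+O(k^{-4})$ gives $\Sigma=\Sigma_\infty-2C_1(0)/k^2+O(k^{-4})$. By induction, each derivative of this expansion gains one power of $1/k$. In particular

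$$w=\gamma^2/\gamma_\infty^2-1$$

is nonnegative and $O(k^{-4})$. Its Fourier transform $W(\mathbf r)$ is bounded and decays rapidly. We set $\mathcal E=E-\mathrm{Re}\,\Sigma_\infty$ and $\kappa^2=2(E-\Sigma_\infty)$, with $\mathrm{Im}\,\kappa>0$.

## III. Localization regime

### A. Exact real-space equation

Define

$$\epsilon=\Big(\frac d{2u^2N}\Big)^{1/3},\qquad\psi_v=\frac1{\pi Nd}\int_{\mathbf k}j_v\sin(\mathbf k\cdot\mathbf r),\qquad f_v=\frac{2\pi}{\gamma_\infty^2}\int_{\mathbf k}\frac{j_{0,v}}{|G|^2}\sin(\mathbf k\cdot\mathbf r).$$

Multiply the vertex equation by $2\pi/(\gamma_\infty^2|G|^2)$. The constant $u$ drops out of the Boltzmann term because $j_v$ is odd. In the interference term, change $\mathbf k'$ to $-\mathbf k'$ and use the Fourier transform $1/(4\pi d|\mathbf r|_M)$ of $1/(\mathbf q\cdot\mathbf D\mathbf q)$. Equations (1) become

$$(\epsilon^3\mathcal P+\mathcal W)\psi_v=f_v,\qquad\partial_v\psi_v(0)=M_v. \tag{5}$$

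The Boltzmann operator is

$$\mathcal P=4|G(-i\nabla)|^{-2}-4C_1(\mathbf r)=\Delta^2+4\mathcal E\Delta+\mathcal B,$$

where $\mathcal B$ is bounded on $L^2$ and on the Sobolev space $H^2$. The interference operator is

$$\mathcal W=\frac1{|\mathbf r|_M}+\mathcal K,\qquad\mathcal K\psi(\mathbf r)=\int\frac{2W(\mathbf r-\mathbf r')}{|\mathbf r+\mathbf r'|_M}\psi(\mathbf r')\,d^3r'.$$

If $\Sigma$ is replaced by $\Sigma_\infty$, the source becomes $F(r)\hat r_v$, with

$$F=-\frac1{\gamma_\infty}\frac d{dr}\frac{\mathrm{Im}\,e^{i\kappa r}}r=1+\frac{\mathrm{Re}\,\kappa^3}{3\gamma_\infty}r-\mathcal Er^2-\frac{\mathrm{Re}\,\kappa^5}{30\gamma_\infty}r^3+O(r^4). \tag{6}$$

The transform of $f_v-F\hat r_v$ is smooth and $O(k^{-7})$. This difference therefore lies in $H^4$ and decays rapidly.

We call $(E,a)$ *regular* if $\mathcal W\psi=0$ has no nonzero odd solution with $\int\psi^2/r<\infty$. A sufficient condition is

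$$\sup_{\mathbf x}\int|W(\mathbf y)|\frac{|\mathbf y|_M}{|\mathbf x-\mathbf y|_M}\,d^3y<1. \tag{7}$$

Regularity is not a smallness assumption: if $W$ is multiplied by $s\ge0$, it fails only at isolated values of $s$. Both facts are shown in Appendix A.

At a regular point we define $\psi_v^0=\mathcal W^{-1}f_v$, and we define numbers $b_v(E,a)$ by

$$f_v-\mathcal K\psi_v^0=\hat r_v+b_vr_v+O(r^2). \tag{8}$$

They depend on the effective medium but not on the Boltzmann operator. We put $B=b_x+b_y+b_z$ and $b_*=b_z-b_x$.

### B. Boundary layer

The condition in Eq. (5) is imposed at the origin, where $\epsilon^3\Delta^2$ competes with $1/|\mathbf r|_M$. In the variable $\boldsymbol\rho=\mathbf r/\epsilon$, this region is governed by

$$\mathcal H=\Delta^2+1/|\boldsymbol\rho|_M,$$

which contains no property of the disorder. Let $\zeta_v$ and $\zeta_v'$ be the decaying solutions of $\mathcal H\zeta_v=-\partial_v\delta$ and $\mathcal H\zeta_v'=\Delta\zeta_v$. Brackets denote the $L^2$ product.

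**Lemma 1.** *Near a regular point the $b_v$ are $C^1$. For small $\epsilon$, the first equation in (5) has a unique solution, continuous in $(E,a)$. Uniformly in $(E,a)$,*

$$\partial_v\psi_v(0)=\big\langle\zeta_v-4\mathcal E\epsilon^2\zeta_v',\;h_v(\epsilon\boldsymbol\rho)\big\rangle+O(\epsilon^{7/2}), \tag{9}$$

*where, for all $\mathbf r$,*

$$h_v=f_v-\mathcal K\psi_v=\hat r_v+[b_v+o(\epsilon)]r_v-\mathcal Err_v+O(r^{5/2}). \tag{10}$$

The proof is in Appendix A. The self-consistency condition now reads

$$M_v=\Lambda_v(a)+\epsilon\,\mu_v(a)\,b_v(E,a)-\epsilon^2\mathcal E\,\nu_v(a)+o(\epsilon^2), \tag{11}$$

with the universal smooth functions

$$\Lambda_v=\langle\zeta_v,\hat\rho_v\rangle,\qquad\mu_v=\langle\zeta_v,\rho_v\rangle,\qquad\nu_v=\langle\zeta_v,\rho\rho_v\rangle+4\langle\zeta_v',\hat\rho_v\rangle .$$

Write $\tau=\ln a$ and $\tau_v=\ln M_v$. Then $\sum_v\tau_v=0$ and $\sum_v\tau_v^2=2\tau^2/3$.

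**Lemma 2.** *(i) At $a=1$ one has $\langle\zeta_v',\hat\rho_v\rangle=0$. The moments $m(p)=\langle\zeta_v,\rho^p\hat\rho_v\rangle$ satisfy*

$$m(0)=1,\qquad m(1)=\mu\equiv\frac{8\,\Gamma(2/3)^2}{3^{5/3}}\simeq2.35,\qquad m(2)=0,\qquad m(3)=-72 .$$

*(ii) The only root of $\Lambda_z(a)=M_z$ in $[1/25,\infty)$ is $a=1$.*

*(iii) As $\tau\to0$,*

$$\Lambda_v-M_v=-\tfrac65\tau_v+O(\tau^2),\qquad\mu_v=\mu\big(1-\tfrac4{15}\tau_v\big)+O(\tau^2),$$

$$\sum_v(\Lambda_v-M_v)=-\big(\tfrac15+c_1\big)\tau^2+O(\tau^3),$$

*where $c_1$ is a constant with $|c_1|<0.22$.*

The proof is in Appendix B. Note that $\nu_v(1)=0$.

### C. Transport anisotropies

An energy $E_c$ inside the band is a *mobility edge with critical anisotropy* $a_c\in(0,\infty)$ if Eqs. (1) have a sequence of solutions with $E\to E_c$, $d\to0$ and $a\to a_c$.

**Theorem 1.** *Let $u>0$.*

*(a) Suppose $E_c$ is a mobility edge with $a_c\ge1/25$ and $(E_c,a_c)$ is regular. Then $a_c=1$ and $B(E_c,1)=0$. Along the sequence,*

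$$\ln\frac{D_z}{D_\perp}=\frac{5\mu}6\,b_*(E,1)\Big(\frac d{2u^2N}\Big)^{1/3}+O(d^{2/3}). \tag{12}$$

*(b) Conversely, if $(E_c,1)$ is regular and $B(E,1)$ changes sign at $E_c$, then $E_c$ is a mobility edge with $a_c=1$.*

*(c) If $\partial_EB\ne0$ at such an edge, then*

$$\partial_EB\,(E-E_c)=Q\epsilon+o(\epsilon),\qquad Q=\tfrac56\mu b_*\big(\tfrac56c_0b_*-\partial_aB\big). \tag{13}$$

*The coefficients are evaluated at $(E_c,1)$, and $c_0\in(0.19,0.64)$ is universal. Hence $d\propto|E-E_c|^3$ whenever $Q\ne0$.*

*Proof.* (a) Letting $\epsilon\to0$ in Eq. (11) gives $\Lambda_z(a_c)=M_z(a_c)$. By Lemma 2(ii), $a_c=1$. Lemma 2(iii) then gives

$$\tfrac65\tau_v=\epsilon\mu\,b_v(E,1)+O(\epsilon^2+\tau^2). \tag{14}$$

Thus $\tau=O(\epsilon)$. Subtracting the $x$ component from the $z$ component yields Eq. (12). Summing over $v$ yields $B(E,1)=O(\epsilon)$.

(b) Fix a small $\epsilon$ and let $S_v=\partial_v\psi_v(0)-M_v$. Consider a rectangle $|\tau|\le K\epsilon$, $E_-\le E\le E_+$, where $E_\pm$ are close to $E_c$ and the values $B(E_\pm,1)$ have opposite signs. On this rectangle,

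$$\frac{S_z-S_x}\epsilon=-\frac{6\tau}{5\epsilon}+\mu b_*(E,1)+O(\epsilon),\qquad\frac1\epsilon\sum_vS_v=\mu B(E,1)+O(\epsilon).$$

For large fixed $K$, the first function has opposite signs on the sides $\tau=\pm K\epsilon$. The second has opposite signs on the sides $E=E_\pm$. By the Poincaré–Miranda theorem they have a common zero. Since $S_x=S_y$, this zero solves Eq. (5). Now let $\epsilon\to0$ and $E_\pm\to E_c$.

(c) Sum Eq. (11) over $v$, keeping second order:

$$0=-\big(\tfrac15+c_1\big)\tau^2+\epsilon\mu B(E,a)-\tfrac4{15}\sum_v\epsilon\mu b_v\tau_v+o(\epsilon^2).$$

By Eq. (14), the last sum is $4\tau^2/5+o(\epsilon^2)$. Hence $\epsilon\mu B(E,a)=c_0\tau^2+o(\epsilon^2)$ with $c_0=31/75+c_1$. Expanding $B$ and using Eq. (12) gives Eq. (13). ∎

The mechanism can be seen in the identity $\mathcal H\rho_v=\hat\rho_v$, valid at $a=1$. The interference term produced by an isotropic tensor cancels the singular part of the source, at every energy. The edge is then located by the next term of Eq. (8).

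Theorem 1 thus proves that the Boltzmann operator is irrelevant at criticality, as Ref. [5] proposed. It replaces the estimated critical anisotropy of that work by the exact value one. For an anisotropic mass with the same symmetry axis, rescaling the coordinates shows that the critical tensor is proportional to the inverse bare mass tensor.

### D. Mobility edge

For pure white noise, the SCBA gives $\Sigma=-iu\kappa/2\pi$. Writing $\kappa=k_e+i/2\ell$, we have

$$\ell=\frac\pi u,\qquad E=\frac{k_e^2}2+\frac1{8\ell^2},\qquad\gamma=\frac{k_e}{2\ell},\qquad d=\frac{k_e\epsilon^3}{\ell^2}.$$

**Theorem 2.** *(a) For $C_1=0$, the only mobility edge with $a_c\ge1/25$ is*

$$E_c=\frac1{2\ell^2},\qquad\text{that is,}\qquad k_e\ell=\frac{\sqrt3}2 .$$

*The isotropic solutions that tend to it lie above $E_c$ and satisfy*

$$D\sim\frac{\sqrt3}2\Big[\frac{5\mu}{18}\,\ell^2(E-E_c)\Big]^{3/2}. \tag{15}$$

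*(b) Add the component (3), with any $\xi\ne1$ and any $\sigma>0$ outside a discrete set. For sufficiently small $V_R\neq0$ there is a mobility edge at $1/2\ell^2+O(V_R^2)$. It is approached from above, with*

$$d\propto(E-E_c)^3,\qquad|D_z/D_\perp-1|\propto E-E_c .$$

*Proof.* (a) Here $\mathcal K=0$, so every point is regular and $h_v=F\hat r_v$. By Eq. (6), all the $b_v$ equal

$$b=\frac{\mathrm{Re}\,\kappa^3}{3\gamma}=\frac{4\ell}3\Big(E-\frac1{2\ell^2}\Big).$$

Theorem 1 locates the edge at $b=0$, where $\kappa=e^{i\pi/6}/\ell$. The cubic coefficient of $F$ there is $1/(15\ell^3)$.

Insert Eq. (6) into Eq. (9) with $a=1$. By Lemma 2(i), both terms of order $\epsilon^2$ vanish. Near $E_c$ we obtain

$$\partial_v\psi_v(0)-1=\mu b\epsilon-\frac{72}{15\ell^3}\epsilon^3+O(|b|\epsilon^3+\epsilon^{7/2}).$$

The right side has small positive zeros only for $E>E_c$. They satisfy $\epsilon^2\sim\frac{5\mu}{18}\ell^4(E-E_c)$, which is Eq. (15).

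(b) At $C_1=0$ we have $u\int_{\mathbf k}G^2=i/(2\ell\kappa)\ne1$. The implicit function theorem therefore gives an SCBA solution that is smooth in $E$ and $V_R^2$. For small $V_R$, condition (7) holds, and $B(E,1)$ has a zero at $1/2\ell^2+O(V_R^2)$ with slope $4\ell+O(V_R^2)$.

Appendix C shows that $\partial_aB=O(V_R^4)$, while $b_*$ has a nonzero term of order $V_R^2$. Thus $Q>0$, and Eqs. (12) and (13) give the result. ∎

The exponent $3/2$ confirms, for scalar waves, the speculation of Ref. [9]. The number $0.866$ also occurs in that work, as the outcome of a chosen cut-off. An exponent $3/2$ was obtained earlier by modifying the theory to include anomalous diffusion [10]. Neither ingredient is used here.

### E. Smooth disorder

The short-range component cannot simply be dropped.

**Proposition.** *Let $u=0$, as in Ref. [5]. For every energy inside the band and every $a$, the homogeneous vertex equation has a nonzero odd solution at infinitely many values of $d$, accumulating at $d=0$.*

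*Proof.* Now $\gamma=\tilde C_1*A=O(k^{-4})$. Take a radial bump $\chi\ge0$ supported in the unit ball, and set

$$j_K(\mathbf k)=\chi(\mathbf k-K\mathbf e_z)-\chi(\mathbf k+K\mathbf e_z).$$

Evaluate the form of $U^{\rm MC}$ at $d=1$. In $\langle j_K,U^{\rm MC}j_K\rangle$, the region $\mathbf k\approx\mathbf k'$ contributes at least $c/K^2$ with $c>0$. The region $\mathbf k\approx-\mathbf k'$ contributes $O(K^{-8})$. For $K'\ge2K$, the cross term between $j_K$ and $j_{K'}$ is $O(K'^{-10})$. By diagonal dominance, the form is positive definite on the span of the functions $Kj_K$ with $K=2^nK_0$, once $K_0$ is large.

The operator $|G|(\tilde C+U^{\rm MC})|G|$ is compact. Indeed, the part of its kernel with $|\mathbf k+\mathbf k'|<\eta$ has norm $O(\eta)$, and the rest is Hilbert–Schmidt. Since $U^{\rm MC}\propto1/d$, the min–max principle shows that its number of odd eigenvalues above one tends to infinity as $d\to0$. The eigenvalues are continuous in $d$, so they cross one at arbitrarily small $d$. ∎

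For purely smooth disorder, any continuous branch of solutions reaching $d=0$ at fixed limiting anisotropy must therefore enter a regime with arbitrarily many unstable current modes. The ansatz of Ref. [5] does not see them.

## IV. Conclusion

We have obtained the critical behavior of the cut-off-free transport equations without approximating the current vertex. With a white-noise component, interference removes the disorder anisotropy completely, following the law (12). The mobility edge is a zero of a function determined by a linear equation for the effective medium. For white noise, the edge, the exponent and the amplitude are explicit.

The analysis leaves three things open. It does not treat nonregular points. It does not exclude critical anisotropies below $1/25$ or infinite ones. It is local near the edge, so it does not follow the solutions up to the Boltzmann regime.

The results also show a limit of the theory. The transition is controlled by wave numbers of order $d^{-1/3}$, so it remains sensitive to short distances even without a cut-off. Numerical studies of the Anderson model give an exponent near $1.57$ that does not change with anisotropy [11]. Since the theory moves from $3/2$ to $3$ under an anisotropic perturbation, the closeness of $3/2$ to the numerical value should not be taken as evidence for it. A more accurate theory must alter the vertex (2) away from its pole.

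## Appendix A: Proof of Lemma 1

All functions are odd. Let $\|\phi\|_X^2=\int\phi^2/r$, $g=1/|\mathbf r|_M$ and $\langle k\rangle=(1+k^2)^{1/2}$. We omit the index $v$ where possible.

**1. Boltzmann operator.** The Schur test with weight $A$ and Eq. (4) give

$$\langle j,\tilde C_1*j\rangle\le\int j^2\,\frac{\tilde C_1*A}A=\int j^2|G|^{-2}\Big(1-\frac{\gamma_\infty}\gamma\Big).$$

Hence $\langle\phi,\mathcal P\phi\rangle\ge c\|\phi\|_{H^2}^2$ with $c>0$.

**2. Interference operator.** Write $g^{-1/2}\mathcal Wg^{-1/2}=1+w(-i\nabla)+\mathcal N$. By the triangle inequality, the kernel of $\mathcal N$ obeys

$$|W(\mathbf r-\mathbf r')|\left|\frac{2\sqrt{|\mathbf r|_M|\mathbf r'|_M}}{|\mathbf r+\mathbf r'|_M}-1\right|\le|W(\mathbf r-\mathbf r')|\frac{|\mathbf r-\mathbf r'|_M}{|\mathbf r+\mathbf r'|_M}.$$

The Schur test bounds $\|\mathcal N\|$ by the left side of (7). As $w\ge0$, that condition implies regularity.

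The part of the kernel with $|\mathbf r+\mathbf r'|<L$ is Hilbert–Schmidt, and the rest has norm $O(1/L)$. So $\mathcal N$ is compact. At a regular point, $\mathcal W:X\to X^*$ is therefore invertible, and it remains so nearby. The analytic Fredholm theorem gives the statement about isolated values of $s$.

**3. The limiting solution.** Conjugating $\mathcal W$ by $(1+r/L)^n$ changes it by $O(1/L)$ in norm, by the same Schur test. This is the Combes–Thomas device. Since $f$ decays rapidly, so does $\psi^0$ in the $L^2$ sense.

In momentum space, the kernel of $\mathcal K$ is bounded by a constant times $\langle\mathbf k+\mathbf k'\rangle^{-4}|\mathbf k-\mathbf k'|^{-2}$. Using $\langle k\rangle^2\le\langle\mathbf k+\mathbf k'\rangle^2+|\mathbf k-\mathbf k'|^2$ and the Schur test, we find that $\mathcal K:L^2\to H^2$ is bounded.

The map $\mathcal K:H^2\to H^4$ is bounded too. The region $\langle k\rangle\le4\langle k'\rangle$ reduces to the previous case. In the remaining region the weighted kernel is $O(\langle k\rangle^{-2}\langle k'\rangle^{-2})$, hence Hilbert–Schmidt.

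Commuting a coordinate through $\mathcal K$ replaces $w$ by one of its derivatives. So $\mathcal K\psi^0$ and $\mathbf r\,\mathcal K\psi^0$ lie in $H^2$. Hardy's inequality then gives

$$\psi^0=|\mathbf r|_M(f-\mathcal K\psi^0)\in H^2 .$$

Derivatives with respect to $E$ and $a$ obey the same bounds. Since $H^4\subset C^{2,1/2}$, Eq. (8) holds with $b_v\in C^1$.

**4. Uniform estimate.** Let $\mathcal W'=g^{1/2}[1+w(-i\nabla)]g^{1/2}$. By step 1, $\epsilon^3\mathcal P+\mathcal W'$ is uniformly coercive for the norm

$$\|\phi\|_\epsilon^2=\epsilon^3\|\phi\|_{H^2}^2+\|\phi\|_X^2 .$$

As $\epsilon\to0$, its inverse converges strongly to $\mathcal W'^{-1}:X^*\to X$. The difference $\mathcal W-\mathcal W'$ is compact. Therefore $1+(\epsilon^3\mathcal P+\mathcal W')^{-1}(\mathcal W-\mathcal W')$ converges in norm on $X$ to the invertible operator $\mathcal W'^{-1}\mathcal W$. It follows that $\epsilon^3\mathcal P+\mathcal W$ is uniformly invertible for these norms, also at nearby $(E,a)$.

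Now $(\epsilon^3\mathcal P+\mathcal W)(\psi-\psi^0)=-\epsilon^3\mathcal P\psi^0$, and the right side has dual norm $O(\epsilon^{3/2})$. Hence

$$\|\psi\|_{H^2}=O(1),\qquad\|\psi-\psi^0\|_X=O(\epsilon^{3/2}). \tag{A1}$$

**5. The effective source.** By (A1) and step 3, $\mathcal K\psi$ is bounded in $C^{2,1/2}$. Being odd, it equals a multiple of $r_v$ plus $O(r^{5/2})$.

The slope of $\mathcal K\phi$ at the origin is the integral of $\phi$ against a rapidly decaying function that is $O(r^{-2})$. Take $\phi=\psi-\psi^0$ and split that integral at $r=\epsilon^{3/2}$. Use $H^2\subset L^\infty$ inside and the $X$ bound outside. The result is $O(\epsilon^{3/2}|\ln\epsilon|^{1/2})=o(\epsilon)$. With Eq. (6), this proves Eq. (10).

**6. The layer.** The operator $\mathcal H$ is coercive for the energy $\int(|\Delta\phi|^2+\phi^2/\rho)$. Conjugation by $(1+\rho^2/L^2)^{n/2}$ changes its form by a relative amount that vanishes as $L\to\infty$. This follows from $(L^2+\rho^2)^{-2}\le L^{-3}/\rho$ and one integration by parts. So $R=\mathcal H^{-1}$ is bounded in all polynomially weighted energy spaces, and it is smooth in $a$.

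Since $\Delta^2\hat\rho_v=-8\pi\partial_v\delta$, we obtain $\zeta_v$ by cutting off $\hat\rho_v/8\pi$ and correcting with $R$ applied to a compactly supported $L^2$ function. Thus $\zeta_v$ and $\zeta'_v$ decay rapidly in $L^2$.

The function $\Phi(\boldsymbol\rho)=\psi(\epsilon\boldsymbol\rho)/\epsilon$ satisfies

$$\mathcal H\Phi=h(\epsilon\boldsymbol\rho)-4\mathcal E\epsilon^2\Delta\Phi-\epsilon^3(\mathcal B\psi)(\epsilon\boldsymbol\rho).$$

Pairing this with $\zeta^\epsilon=\zeta-4\mathcal E\epsilon^2\zeta'$ gives

$$\partial_v\Phi(0)=\langle\zeta^\epsilon,h(\epsilon\boldsymbol\rho)\rangle-\epsilon^3\langle\zeta^\epsilon,(\mathcal B\psi)(\epsilon\boldsymbol\rho)\rangle+16\mathcal E^2\epsilon^4\langle\zeta',\Delta\Phi\rangle .$$

The function $\mathcal B\psi$ is odd and bounded in $H^2\subset C^{1/2}$, so it is $O(r^{1/2})$. Also $\|\Delta\Phi\|_{L^2}=O(\epsilon^{-1/2})$ by (A1). The last two terms are therefore $O(\epsilon^{7/2})$, which proves Eq. (9). ∎

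## Appendix B: Proof of Lemma 2

**1. Isotropic solution.** At $a=1$, write $\zeta_v=Z(\rho)\hat\rho_v$. We have

$$\Delta^2(\rho^n\hat\rho_v)=(n+2)n(n-1)(n-3)\rho^{n-4}\hat\rho_v .$$

In terms of $m(p)=\frac{4\pi}3\int Z\rho^{p+2}d\rho$, the radial equation is thus

$$m(p)=-(p+3)(p+1)p(p-2)\,m(p-3).$$

It is solved by

$$m(p)=3^{4p/3}\,\frac{\Gamma(2/3)}{\Gamma(4/3)}\,\frac{\Gamma(2+p/3)\,\Gamma(4/3+p/3)\,\Gamma(1+p/3)}{\Gamma(2/3-p/3)} .$$

This function is holomorphic for $\mathrm{Re}\,p>-3$ and decays exponentially in $|\mathrm{Im}\,p|$. Its inverse Mellin transform therefore decays rapidly. The poles at $p=-3,-4,-6$ give

$$Z=\frac1{8\pi}-\alpha\rho+O(\rho^3\ln\rho),\qquad\frac{4\pi}3\alpha=\frac{\Gamma(2/3)^3}{3^{7/3}\Gamma(1/3)}<0.072 .$$

This is the required singularity, so the function is $\zeta_v$ by uniqueness. Evaluating $m$ gives the four moments. Finally $\langle\zeta_v',\hat\rho_v\rangle=\langle\zeta_v',\mathcal H\rho_v\rangle=\langle\zeta_v,\Delta\rho_v\rangle=0$. This proves (i).

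**2. A comparison inequality.** On the unit sphere, use the norm $\|Y\|^2=\frac3{4\pi}\int Y^2d\Omega$. Let $T$ multiply spherical harmonics of degree $l$ by $(l-1)l(l+1)(l+2)$. Set $Y_v=\hat\rho_v|\hat{\boldsymbol\rho}|_M$, and let $\bar\Lambda_v\hat\rho_v$ be its $l=1$ component. We claim that

$$|\Lambda_v-\bar\Lambda_v|\le0.3\,\|T^{2/3}Y_v\|\,\sinh(|\tau|/12). \tag{B1}$$

To prove it, note that $\mathcal H(\rho Y_v)=\hat\rho_v+J$, where $J=\rho^{-3}TY_v$ contains only degrees $l\ge3$. Let $\varphi$ be $-\partial_v$ of a normalized radial mollifier, so that $\varphi$ has degree $l=1$. Then

$$\langle\varphi,R\hat\rho_v\rangle=\bar\Lambda_v-\langle\varphi,RJ\rangle .$$

The left side tends to $\Lambda_v$ as the mollifier shrinks.

We have $\lambda_-/\rho\le1/|\boldsymbol\rho|_M\le\lambda_+/\rho$, with $\lambda_+/\lambda_-=e^{|\tau|/2}$. Put $R_\pm=(\Delta^2+\lambda_\pm/\rho)^{-1}$ and $S=R_--R_+$. Then $0\le R-R_+\le S$. Rotation invariance gives $\langle\varphi,R_\pm J\rangle=0$. Cauchy–Schwarz for the form $R-R_+-S/2$, which lies between $\pm S/2$, yields

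$$|\langle\varphi,RJ\rangle|\le\tfrac12\langle\varphi,S\varphi\rangle^{1/2}\langle J,SJ\rangle^{1/2}.$$

For the potential $\lambda/\rho$, the function $\zeta_v$ becomes $\zeta_v(\lambda^{1/3}\boldsymbol\rho)$. By this scaling,

$$\langle\varphi,S\varphi\rangle\to\alpha(\lambda_+^{1/3}-\lambda_-^{1/3}),\qquad\langle J,SJ\rangle=\beta(\lambda_-^{-1/3}-\lambda_+^{-1/3}),$$

where $\beta=\langle J,(\Delta^2+1/\rho)^{-1}J\rangle$. Hence $|\Lambda_v-\bar\Lambda_v|\le\sqrt{\alpha\beta}\,\sinh(|\tau|/12)$.

Rellich's inequality in degree $l\ge1$ states that $\Delta^2\ge[l(l+1)-3/4]^2\rho^{-4}$, which is at least $T\rho^{-4}$. Using $\int_0^\infty d\rho/(T+\rho^3)=2\pi T^{-2/3}/3\sqrt3$, we get

$$\beta\le\frac{4\pi}3\,\frac{2\pi}{3\sqrt3}\,\|T^{2/3}Y_v\|^2 .$$

Since $0.072\times2\pi/3\sqrt3<0.09$, Eq. (B1) follows.

**3. Uniqueness of the root.** Let $t=\cos\theta$ and $q=1-1/a$. Then $Y_z=a^{1/6}Y$ with $Y=t\sqrt{1-qt^2}$. We must show that $a^{-1/6}\Lambda_z\ne\sqrt a$ for $a\neq1$. Define

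$$I_n=3\int_0^1(1-t^2)^n\,[Y^{(n)}]^2\,dt .$$

By the orthogonality of the associated Legendre functions, $I_2$ and $I_3$ weight the degree $l$ by $T$ and by $T[l(l+1)-6]$, respectively. For $l\ge3$ we have $T^{1/2}\le\frac{11}6[l(l+1)-6]$. Hölder's inequality gives

$$\|T^{2/3}Y\|^2\le I_2^{1/3}\big(\tfrac{11}6I_3\big)^{2/3}.$$

The derivatives are

$$Y''=-\frac{qt(3-2qt^2)}{(1-qt^2)^{3/2}},\qquad Y'''=-\frac{3q}{(1-qt^2)^{5/2}} .$$

Substituting $t=s/\sqrt{1+s^2}$, we find

$$I_3=27q^2\int_0^\infty\frac{\sqrt{1+s^2}\,ds}{(1+s^2/a)^5}\le\frac{432}{35}\,q^2\max(a,\sqrt a).$$

*Case $a>1$.* Here $0<q<1$, and the same substitution gives $I_2\le27\int_0^\infty(1+s^2/a)^{-3}ds<16\sqrt a$. Thus $\|T^{2/3}Y\|\le4.6\,a^{5/12}$. Since $a^{-1/6}\bar\Lambda_z\le1$, Eq. (B1) gives

$$a^{-1/6}\Lambda_z\le1+0.7\sqrt a\,(1-a^{-1/6})<\sqrt a .$$

*Case $1/25\le a<1$.* Use $I_2\le I_3/6$, which gives $\|T^{2/3}Y\|\le3.2\,(a^{-1}-1)a^{1/4}$. Concavity of the square root gives $a^{-1/6}\bar\Lambda_z\ge\frac25+\frac35a^{-1/2}$. Therefore

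$$a^{-1/6}\Lambda_z-\sqrt a\ge(a^{-1/2}-1)\Big[\tfrac35+\sqrt a-0.96\,(a^{1/4}+a^{-1/4})\sinh\frac{|\tau|}{12}\Big].$$

The bracket increases with $a$, and at $a=1/25$ it exceeds $0.8-0.7>0$. This proves (ii).

**4. Small anisotropy.** Let $P=\sum_v\tau_v\hat\rho_v^2$. Then

$$|\hat{\boldsymbol\rho}|_M=1-\tfrac12P+\tfrac14\sum_v\tau_v^2\hat\rho_v^2-\tfrac18P^2+O(\tau^3).$$

The $l=1$ part of $\hat\rho_vP$ is $\frac25\tau_v\hat\rho_v$, and the angular mean of $P^2$ is $\frac2{15}\sum_v\tau_v^2$. Hence

$$\bar\Lambda_v=1-\tfrac15\tau_v+O(\tau^2),\qquad\sum_v(\bar\Lambda_v-M_v)=-\tfrac15\tau^2+O(\tau^3).$$

To first order, the remainder of $Y_v$ has degree $3$, where $T=120$. The three squared norms of these remainders add up to $\tau^2/25$. Equation (B1) then gives

$$|c_1|\le0.3\times120^{2/3}\times\frac{\sqrt3}5\times\frac1{12}<0.22 .$$

Finally, first-order perturbation theory for $\mu_v$ involves only the $l=1$ projection of the perturbation $P/2\rho$. It amounts to multiplying $1/\rho$ by $\lambda=1+\tau_v/5$, and $\mu_v\propto\lambda^{-4/3}$ by scaling. This proves (iii). ∎

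## Appendix C: Weak correlated component

The slope of $f_v-F\hat r_v$ at the origin does not depend on $a$. The other contribution to $b_v$ is

$$-\partial_v\mathcal K\psi_v^0(0)=2\int\psi_v^0\Big[\frac{\partial_vW}{|\mathbf r|_M}-W\,\partial_v\frac1{|\mathbf r|_M}\Big]d^3r. \tag{C1}$$

To first order in $V_R^2$ we may use $\psi_v^0=|\mathbf r|_MF\hat r_v$. By homogeneity of $|\mathbf r|_M$, the sum of (C1) over $v$ is $2\int F(\partial_rW+W/r)\,d^3r$, which does not depend on $a$. Therefore $\partial_aB=O(V_R^4)$.

The first-order coefficient of $b_*$ is a linear functional of $C_1$ and is analytic in $\sigma>0$. It suffices to show that it is nonzero as $\sigma\to0$. In that limit $F\to1$ and $W\to2C_1/u$ on the scale $\sigma$. Put

$$I=\int W\,\frac{z^2-x^2}{r^3}\,d^3r .$$

After an integration by parts, Eq. (C1) at $a=1$ contributes $4I$ to $b_*$.

For $k\sim1/\sigma$, the change of $j_{0,v}/|G|^2$ is $\gamma_\infty^2(4k_vw/k^4-\partial_vw/k^2)$. The terms involving $\mathrm{Re}\,\Sigma$ are smaller by a factor of order $\sigma/\ell$. The source thus contributes $4\pi\int_{\mathbf k}w\,(k_z^2-k_x^2)/k^4$. This equals $-I/2$, because $k_v^2/k^4$ has Fourier transform $(1-\hat r_v^2)/8\pi r$. Altogether,

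$$b_*\sim\frac7u\int C_1(\mathbf r)\,\frac{z^2-x^2}{r^3}\,d^3r .$$

With the coefficient of $\mathbf j_0$ printed in Ref. [5], the factor $7$ becomes $11/2$. Exchanging $x$ and $z$ shows that the integral has the sign of $\xi-1$. The first-order coefficient therefore vanishes at most at isolated values of $\sigma$. ∎
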